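\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{num}[thm]{}

\def\vp{{\varphi}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}
\def\Ps{{\mathscr P}}
\def\Cc{{\mathcal C}}
\def\Ff{{\mathcal F}}

\begin{document}

\title[Saturation and Sylow's theorem]{Saturated fusion systems, chamber systems and Sylow's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ act chamber transitively, with finite panel stabilizers, on a chamber system. Onofrei gave conditions on the fixed point sets and on the essential subgroups under which the fusion system of $G$ is saturated. We give a short proof of this theorem directly from Sylow's theorem. Neither Alperin's fusion theorem nor the reduction of saturation to centric subgroups is quoted.

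The same induction proves Onofrei's saturation theorem for fusion systems with parabolic families.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the two saturation theorems of Onofrei \cite[Theorems 4.11 and 5.8]{on}.

A group $G$ with a finite Sylow $p$-subgroup $S$ determines a fusion system $\Ff_S(G)$, which records the conjugation maps between subgroups of $S$. When $G$ is finite this system satisfies Puig's saturation axioms, because Sylow's theorem holds in all subgroups of $G$. When $G$ is infinite, its subgroups may fail to have Sylow $p$-subgroups, and $\Ff_S(G)$ may fail to be saturated.

Broto, Levi and Oliver \cite[Theorem 4.2]{blo4} found sufficient conditions for saturation when $G$ is the colimit of a finite tree of finite groups. Onofrei replaced the tree by a chamber system, and Semeraro \cite[Theorem B]{sem} later replaced the finite groups by fusion systems. Onofrei's proof, modelled on \cite{blo4}, has three parts. First, the Alperin--Goldschmidt theorem shows that $\Ff_S(G)$ is generated by morphisms between centric subgroups. Next, the axioms are checked on centric subgroups, by extending morphisms panel by panel in an auxiliary chamber system of representations. Finally, all other subgroups are handled by quoting a theorem of Puig \cite[Theorem 3.8]{puig} and of Broto, Castellana, Grodal, Levi and Oliver \cite[Theorem 2.2]{bcglo}, whose own proof is a long induction. Semeraro's proof rests on the same two quoted theorems.

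Our approach is to prove that maximal $p$-subgroups are conjugate in every group $N$ between $PC_G(P)$ and $N_G(P)$, for every $p$-subgroup $P$. Saturation then follows as it does for finite groups. We use downward induction on $|P|$. By induction, a $p$-subgroup of $N$ which properly contains $P$ determines one conjugacy class of maximal $p$-subgroups of $N$. Sylow's theorem in the finite panel stabilizers shows that this class does not change along suitable galleries, and connectivity leaves only one class. No morphisms are extended along the way, and no result about fusion systems is quoted. The outcome is Theorem \ref{main}, which is \cite[Theorem 4.11]{on} without its transitivity hypothesis and without the finiteness of the rank two stabilizers.

Our second result, Theorem \ref{parabolic}, contains \cite[Theorem 5.8]{on}, on fusion systems with parabolic families. Here the essential subgroups of the panel stabilizers are not assumed to be centric in $G$. In \cite[Proposition 5.6(iii)]{on} this property is deduced from \cite[Proposition 2.15]{on}, which is stated for a fusion system already known to be saturated. We prove it within the induction instead.

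Several of the ideas are borrowed. Downward induction on Sylow intersections is the method of Alperin \cite{alp}, and the way strongly $p$-embedded subgroups arise is familiar from Goldschmidt \cite{gold} and Quillen \cite[Section 5]{qu}. Proposition \ref{noncentric} does the work of the induction in \cite[Section 2]{bcglo}, from which we take the idea of studying a non-centric subgroup through its overgroups in its normalizer. Lemma \ref{criterion} is the usual argument for finite groups \cite[Proposition 1.3]{blo2}; see \cite[Section 8]{blo3} for versions for infinite groups. In the opposite direction to ours, Libman \cite{lib} and Yal\c{c}\i n \cite{yal} obtained Sylow subgroups of local subgroups of $G$ from the saturation of $\Ff_S(G)$.

\subsection*{Outline of the paper}
Section 2 fixes terminology and translates saturation into two properties of $p$-subgroups. Section 3 contains the one fact about galleries that we need. The induction is carried out in Section 4 and applied to parabolic families in Section 5.

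\section{Recollections on fusion systems}

Throughout, $p$ is a prime and {\it $p$-subgroup} means finite $p$-subgroup. A $p$-subgroup of a group is a {\it Sylow $p$-subgroup} if it contains a conjugate of every $p$-subgroup. We write ${}^gP=gPg^{-1}$ and $c_g(x)=gxg^{-1}$. We use freely Sylow's theorem for finite groups, and the fact that $P<N_Q(P)$ whenever $P<Q$ are $p$-groups.

In this section $G$ is a group with a Sylow $p$-subgroup $S$, and $\Ff=\Ff_S(G)$ is the category of subgroups of $S$ and maps $c_g$ between them. For a $p$-subgroup $P$ we have the finite groups $\Aut_G(P)=N_G(P)/C_G(P)$ and $\Out_G(P)=N_G(P)/PC_G(P)$.

\subsection*{Terminology}

\begin{defn}
A subgroup $P\le S$ is {\it fully normalized}, respectively {\it fully centralized}, if it maximizes $|N_S(P')|$, respectively $|C_S(P')|$, among its $G$-conjugates $P'\le S$. It is {\it $\Ff$-centric} if $C_S(P')\le P'$ for all such $P'$. The system $\Ff$ is {\it saturated} if:
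\begin{itemize}
\item[(I).] every fully normalized $P$ is fully centralized, and has $\Aut_S(P)$ Sylow in $\Aut_G(P)$;
\item[(II).] every $\vp\in\Hom_\Ff(P,S)$ with fully centralized image extends in $\Ff$ to
$$N_\vp=\{x\in N_S(P)\mid \vp c_x\vp^{-1}\in\Aut_S(\vp(P))\}.$$
\end{itemize}
\end{defn}

\begin{num}\label{dictionary}
Let $P\le S$ and let $Q$ be a $p$-subgroup of $N_G(P)$. Choosing $g$ with ${}^g(PQ)\le S$, we see that $Q$ lies in the $p$-subgroup $g^{-1}N_S({}^gP)g$ of $N_G(P)$. Hence $P$ is fully normalized if and only if $N_S(P)$ has the largest order among the $p$-subgroups of $N_G(P)$. The same holds with centralizers in place of normalizers. It also follows that $P$ is $\Ff$-centric if and only if every $p$-subgroup of $C_G(P)$ lies in $P$. Any $p$-subgroup of $G$ with this last property will be called {\it centric in $G$}; equivalently, $P$ is a maximal $p$-subgroup of $PC_G(P)$.
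\end{num}

\begin{num}
A proper subgroup $M$ of a finite group is {\it strongly $p$-embedded} if it contains a nontrivial Sylow $p$-subgroup of that group and $M\cap{}^xM$ has order prime to $p$ for all $x\notin M$. A $p$-subgroup $P$ of a finite group $H$ is {\it essential in $H$} if it is centric in $H$ and $\Out_H(P)$ has a strongly $p$-embedded subgroup. For $P\le S\le H\le G$ this means that $P$ is $\Ff_S(H)$-essential.
\end{num}

\begin{num}\label{facts}
The $p$-subgroups of $G$ have bounded order, so every $p$-subgroup of a subgroup of $G$ lies in a maximal one. Let $C\trianglelefteq L\le G$ and let $X$ be a $p$-subgroup of $L$. We note three elementary facts.
\begin{itemize}
\item[(i).] If $X$ is Sylow in $L$, then every $p$-subgroup of $C$ is $L$-conjugate into $X\cap C$. So $X\cap C$ has the largest order among the $p$-subgroups of $C$.
\item[(ii).] If $X\cap C$ is a maximal $p$-subgroup of $C$, then $X$ is a maximal $p$-subgroup of $XC$. Indeed, $X\le Y\le XC$ implies $Y=X(Y\cap C)$.
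\item[(iii).] Under an epimorphism of finite groups, every $p$-subgroup of the target is the image of a $p$-subgroup, namely of a Sylow $p$-subgroup of its preimage.
\end{itemize}
\end{num}

\subsection*{A criterion for saturation}

\begin{defn}
A $p$-subgroup $P$ of $G$ is {\it good} if:
\begin{itemize}
\item[(S1).] whenever $PC_G(P)\le N\le G$, the maximal $p$-subgroups of $N$ which contain $P$ are conjugate in $N$;
\item[(S2).] every $p$-subgroup of $\Aut_G(P)$ is the image of a $p$-subgroup of $N_G(P)$.
\end{itemize}
\end{defn}

When $N$ normalizes $P$, all its maximal $p$-subgroups contain $P$, and (S1) says that they are Sylow in $N$.

\begin{lem}\label{criterion}
If every $p$-subgroup of $G$ is good, then $\Ff$ is saturated.
\end{lem}

\begin{proof}
Let $P\le S$ and set $L=N_G(P)$, $C=C_G(P)$ and $T=N_S(P)$.

Suppose that $P$ is fully normalized. By \ref{dictionary} and (S1), $T$ is Sylow in $L$. So $P$ is fully centralized, by \ref{facts}(i) and \ref{dictionary}. By (S2), every $p$-subgroup of $L/C$ is conjugate into $TC/C=\Aut_S(P)$. This proves (I).

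Suppose that $P$ is fully centralized and is the image of a morphism $\vp=c_g$. By \ref{dictionary}, \ref{facts}(ii) and (S1), $T$ is Sylow in $TC$. The definition of $N_\vp$ gives ${}^gN_\vp\le TC$. Hence ${}^{zg}N_\vp\le T$ for some $z\in C$, and $c_{zg}$ extends $\vp$. This proves (II).
\end{proof}

\section{Chamber systems}

A {\it chamber system} over $I$ is a set of chambers with one equivalence relation for each $i\in I$; the classes are the {\it $i$-panels}. A {\it gallery} is a finite sequence of chambers in which consecutive terms share a panel. As in \cite[4.1]{on}, a set of chambers is {\it connected} if it is nonempty and any two of its members are joined by a gallery inside it. Superscripts denote fixed chambers, and $N_c$ is the stabilizer of a chamber $c$ in a group $N$.

\begin{hyp}\label{hyp}
Let $G$ be a group with finite subgroups $B\le G_i$, for $i$ in a nonempty set $I$, and let $S$ be a Sylow $p$-subgroup of $B$. Let $\Cc=G/B$ be the chamber system in which $gB$ and $hB$ share an $i$-panel when $gG_i=hG_i$. Assume that $\Cc^P$ is connected for every $p$-subgroup $P$ of $G$.
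\end{hyp}

This is part of \cite[Hypothesis 4.1]{on}, and it remains in force for the rest of the paper. Every $p$-subgroup fixes a chamber, so it is conjugate into $B$ and hence into $S$. Thus $S$ is Sylow in $G$, and by its order also in each $G_i$. The {\it panel stabilizers} are the conjugates of the $G_i$. They are finite, and the stabilizer of a panel contains the stabilizer of each of its chambers.

\begin{num}\label{lift}
Two $C_G(P)$-orbits on $\Cc^P$ share an $i$-panel of $\Cc^P/C_G(P)$ if they have representatives which share an $i$-panel of $\Cc$. One of the two representatives can be prescribed. Hence a gallery in $\Cc^P/C_G(P)$ lifts to $\Cc^P$, starting at any chamber in its first orbit. The group $\Aut_G(P)$ acts on $\Cc^P/C_G(P)$.
\end{num}

Fix a $p$-subgroup $P$. For $N\le G$, let $\Ps(N)$ be the set of $p$-subgroups of $N$ which {\it properly} contain $P$.

\begin{lem}\label{gallery}
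Let $P\le N\le N_G(P)$. Let $f$ be a function on $\Ps(N)$ which is constant on $\Ps(N\cap H)$ for each panel stabilizer $H$ containing $P$.
\begin{itemize}
\item[(i).] If $c_0,\ldots,c_n$ is a gallery in $\Cc^P$ and all the sets $\Ps(N_{c_k})$ are nonempty, then $f$ is constant on their union.
\item[(ii).] If $N=N_G(P)$, then $f$ is constant.
\end{itemize}
\end{lem}

\begin{proof}
(i). Each of these sets, and the union of any two consecutive ones, lies in some $\Ps(N\cap H)$.

(ii). Let $Q,Q'\in\Ps(N)$. Then $|P|<|S|$. So for each $c\in\Cc^P$, the group $P$ is proper in a Sylow $p$-subgroup $X$ of $G_c$, and $N_X(P)\in\Ps(N_c)$. Apply (i) to a gallery in $\Cc^P$ from a chamber fixed by $Q$ to a chamber fixed by $Q'$.
\end{proof}

\section{Maximal $p$-subgroups and saturated fusion systems}

In this section we prove that $p$-subgroups are good, by downward induction on their order. The setting for the inductive step is the following.

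\begin{hyp}\label{ind}
Let $P$ be a $p$-subgroup of $G$ such that every member of $\Ps(G)$ is good. Set $L=N_G(P)$ and $C=C_G(P)$.
\end{hyp}

\begin{num}\label{type}
Let $PC\le N\le G$ and $Q\in\Ps(N)$. Then $QC_G(Q)\le N$. By (S1) for $Q$, the maximal $p$-subgroups of $N$ containing $Q$ lie in a single $N$-conjugacy class, which we denote by $\tau_N(Q)$. This class does not change when $Q$ is enlarged within $\Ps(N)$ or conjugated by an element of $N\cap L$.

To prove (S1) for $P$ it suffices to show that each function $\tau_N$ is constant. (If $\Ps(N)$ is empty there is nothing to prove.) Moreover, {\it it suffices to do so for $N\le L$}. Indeed, if the maximal $p$-subgroups of $N\cap L$ are conjugate in $N\cap L$, then $\tau_N$ is constant on $\Ps(N\cap L)$, while $\tau_N(Q)=\tau_N(N_Q(P))$ for all $Q\in\Ps(N)$.
\end{num}

\begin{lem}\label{normalizer}
Assume \ref{ind}. If $PC\le N\le L$, then Lemma \ref{gallery} applies to $\tau_N$. In particular, every maximal $p$-subgroup of $L$ is Sylow in $L$.
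\end{lem}

\begin{proof}
For a panel stabilizer $H$, Sylow's theorem in the finite group $N\cap H$ shows that $\tau_N$ is constant on $\Ps(N\cap H)$. By Lemma \ref{gallery}(ii), $\tau_L$ is constant.
\end{proof}

\begin{prop}\label{centric}
Assume \ref{ind}. If $P$ is centric in $G$ and $(\Cc^P/C)^R$ is connected for every $p$-subgroup $R$ of $L/C$, then $P$ is good.
\end{prop}

\begin{proof}
Let $PC\le N\le L$. The stabilizer in $N$ of an orbit $Cc$ is $CN_c$. In particular, a $p$-subgroup of $L/C$, since it fixes some orbit $Cc$, lies in the image of the finite group $L_c$. So (S2) follows from \ref{facts}(iii).

For (S1), fix a Sylow $p$-subgroup $R$ of $N/C$ and a chamber $d\in\Cc^P$ such that $R$ fixes $Cd$. Let $Q\in\Ps(N)$. To compute $\tau_N(Q)$ we may conjugate $Q$ in $N$ so that $QC/C\le R$. Choose $c\in\Cc^Q$. Join $Cd$ to $Cc$ by a gallery of $Q$-fixed orbits, and lift it by \ref{lift} to a gallery $d=c_0,\ldots,c_n=zc$ in $\Cc^P$, with $z\in C$.

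For each $k$ we have $Q\le CN_{c_k}$, whereas $Q\not\le PC$ because $P$ is centric. So $p$ divides the order of $CN_{c_k}/PC$, which is a quotient of $N_{c_k}/P$. Hence $\Ps(N_{c_k})$ is nonempty. Since ${}^zQ\in\Ps(N_{c_n})$, Lemma \ref{gallery}(i) shows that $\tau_N(Q)=\tau_N({}^zQ)$ is the value of $\tau_N$ on $\Ps(N_d)$. This value is independent of $Q$.
\end{proof}

\begin{prop}\label{noncentric}
Assume \ref{ind}. If $P$ is neither centric in $G$ nor essential in any panel stabilizer, then $P$ is good.
\end{prop}

\begin{proof}
By Lemma \ref{normalizer}, each $Q\in\Ps(L)$ lies in a Sylow $p$-subgroup $T$ of $L$. Let $\theta(Q)$ be the $C$-conjugacy class of $T\cap C$.

\smallskip
{\it Step 1}: $\theta(Q)$ does not depend on the choice of $T$.\\
Let $T'$ be another choice. The groups $Q(T\cap C)$ and $Q(T'\cap C)$ meet $C$ in $T\cap C$ and $T'\cap C$. By \ref{facts}(i) and (ii), they are maximal $p$-subgroups of $QC$. By (S1) for $Q$ they are conjugate under $QC$, and hence under $C$, as both contain $Q$. Now intersect with $C$.

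It follows that $\theta(Q)=\theta(Q')$ when $Q\le Q'$, and that $\theta({}^xQ)={}^x\theta(Q)$ for $x\in L$.

\smallskip
{\it Step 2}: $\theta$ is constant.\\
Let $H$ be a panel stabilizer containing $P$, and let $V$ be a Sylow $p$-subgroup of $K=L\cap H$. As $P$ is not centric in $G$, we have $|P|<|S|$ and so $P<V$. Let $M$ be the stabilizer of $\theta(V)$ in $K$; it contains $VC_H(P)$. By Sylow's theorem in $M$, the function $\theta$ has the constant value $\theta(V)$ on $\Ps(M)$.

Suppose that $M<K$. For any $x\in K\setminus M$, the function $\theta$ has a different constant value on $\Ps({}^xM)$. Thus $\Ps(M\cap{}^xM)$ is empty, that is, $P$ is Sylow in $M\cap{}^xM$. This intersection contains $PC_H(P)$. Therefore $P$ is centric in $H$, and $M/PC_H(P)$ is strongly $p$-embedded in $K/PC_H(P)=\Out_H(P)$. So $P$ is essential in $H$, a contradiction. Hence $M=K$, and Lemma \ref{gallery}(ii) applies to $\theta$.

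\smallskip
{\it Step 3}: $P$ is good.\\
Fix a Sylow $p$-subgroup $T$ of $L$ and set $W=P(T\cap C)$. Since $P$ is not centric, \ref{facts}(i) gives $P<W$. By Step 2, $P(T'\cap C)$ is $C$-conjugate to $W$ for every Sylow $p$-subgroup $T'$ of $L$.

Let $PC\le N\le L$ and $Q\in\Ps(N)$, and choose such a $T'$ containing $Q$. Then $T'\cap N$ contains both $Q$ and a $C$-conjugate of $W$. So $\tau_N(Q)=\tau_N(W)$, which proves (S1).

Taking $T'={}^xT$ for $x\in L$ gives $L=CN_L(W)$. Thus the subgroup $N_L(W)/C_G(W)$ of $\Aut_G(W)$ maps onto $L/C$. A $p$-subgroup of $L/C$ lifts to a $p$-subgroup of $N_L(W)/C_G(W)$ by \ref{facts}(iii), and then to a $p$-subgroup of $N_L(W)$ by (S2) for $W$. This proves (S2) for $P$.
\end{proof}

We arrive at the first theorem, which contains \cite[Theorem 4.11]{on}.

\begin{thm}\label{main}
Assume Hypothesis \ref{hyp} and let $\Ff=\Ff_S(G)$. Suppose that:
\begin{itemize}
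\item[(a).] $(\Cc^P/C_G(P))^R$ is connected for every $\Ff$-centric $P\le S$ and every $p$-subgroup $R$ of $\Aut_G(P)$;
\item[(b).] for each $i\in I$, every $\Ff_S(G_i)$-essential subgroup is $\Ff$-centric.
\end{itemize}
Then $\Ff$ is saturated.
\end{thm}

\begin{proof}
By conjugation, (a) holds for all $p$-subgroups which are centric in $G$. Likewise, by (b), every essential subgroup of a panel stabilizer is centric in $G$. A $p$-subgroup of largest order which is not good would satisfy \ref{ind}. It would contradict Proposition \ref{centric} if it were centric in $G$, and Proposition \ref{noncentric} otherwise. So all $p$-subgroups are good, and Lemma \ref{criterion} applies.
\end{proof}

\section{An application: fusion systems with parabolic families}

\begin{num}\label{pair}
Let $(\Ff,\Cc)$ be a fusion-chamber system pair in the sense of \cite[Definition 5.5]{on}. We need only the following part of that definition. The chamber system $\Cc=G/B$ comes from finite subgroups $B\le G_i$ of a group $G$, with common Sylow $p$-subgroup $S$. The system $\Ff$ is $\langle\Ff_S(G_i);\,i\in I\rangle$, the smallest fusion system over $S$ containing all $\Ff_S(G_i)$. Finally, each $G_i$ is $p'$-reduced and $p$-constrained, which means that $C_{G_i}(O_p(G_i))\le O_p(G_i)$. Condition (a) of \cite[Theorem 5.8]{on} is the connectivity assumption in Hypothesis \ref{hyp}.
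\end{num}

The first lemma is \cite[Lemma 4.7]{on}; we include its short proof for completeness.

\begin{lem}\label{generation}
Under Hypothesis \ref{hyp}, $\Ff_S(G)=\langle\Ff_S(G_i);\,i\in I\rangle$.
\end{lem}

\begin{proof}
Suppose that $P$ and $g^{-1}Pg$ lie in $S$. Choose a gallery $g_0B,\ldots,g_nB$ in $\Cc^P$ with $g_0=1$ and $g_n=g$. By Sylow's theorem in $B$, the other representatives can be chosen so that every $P_k=g_k^{-1}Pg_k$ lies in $S$. The element $g_k^{-1}g_{k-1}$ lies in some $G_i$ and conjugates $P_{k-1}$ to $P_k$. These conjugation maps compose to $c_{g^{-1}}$.
\end{proof}

\begin{lem}\label{constrained}
Assume \ref{ind}. Let $H$ be a panel stabilizer such that $U=O_p(H)$ satisfies $C_H(U)\le U$. If $P$ is essential in $H$, then $P$ is centric in $G$.
\end{lem}

\begin{proof}
A normal $p$-subgroup of $\Out_H(P)$ lies in all conjugates of a strongly $p$-embedded subgroup, so it is trivial. Hence the normal $p$-subgroup $N_{PU}(P)$ of $N_H(P)$ lies in $PC_H(P)$. As $P$ is centric in $H$, this gives $N_{PU}(P)=P$, that is, $U\le P$. So $N=N_G(U)$ contains $C$ as well as $H$.

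Let $V$ be a Sylow $p$-subgroup of $N_H(P)$; then $P<V$. Choose Sylow $p$-subgroups $S'$ of $H$ and $T$ of $L$ containing $V$, using Lemma \ref{normalizer}. Both $S'$ and $V(T\cap C)$ are $p$-subgroups of $N$ containing $V$, and $S'$ is maximal because $|S'|=|S|$. By (S1) for $V$, there is $x\in N$ with ${}^x(T\cap C)\le S'$. This group centralizes $U$, so it lies in $C_H(U)\le U$. Thus $T\cap C\le U\le P$, and $P$ is centric in $G$ by \ref{facts}(i).
\end{proof}

In view of \ref{pair}, the following theorem contains \cite[Theorem 5.8]{on}.

\begin{thm}\label{parabolic}
Assume Hypothesis \ref{hyp} and let $\Ff=\langle\Ff_S(G_i);\,i\in I\rangle$. Suppose that:
\begin{itemize}
\item[(a).] $(\Cc^P/C_G(P))^R$ is connected for every $\Ff$-centric $P\le S$ and every $p$-subgroup $R$ of $\Aut_G(P)$;
\item[(b).] $C_{G_i}(O_p(G_i))\le O_p(G_i)$ for each $i\in I$.
\end{itemize}
Then $\Ff=\Ff_S(G)$, and this fusion system is saturated.
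\end{thm}

\begin{proof}
The equality is Lemma \ref{generation}. Suppose that $P$ is a $p$-subgroup of largest order which is not good. By Proposition \ref{centric}, $P$ is not centric in $G$. By Lemma \ref{constrained}, it is essential in no panel stabilizer. This contradicts Proposition \ref{noncentric}. So all $p$-subgroups are good, and Lemma \ref{criterion} applies.
\end{proof}

\end{document}
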